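\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary derivation of the probability that an interval
contains the spectrum of a real Wishart matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiani expressed the probability $\psi(a,b)$ that $[a,b]$ contains the
spectrum of a real Wishart matrix as the square root of a determinant with
recursively computable entries. We give a short proof of this theorem which
starts from the joint density of the eigenvalues and uses neither Pfaffians
nor de Bruijn's identity. The average sign of the characteristic polynomial
supplies row operations that make a moment matrix triangular, and the
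diagonal entries telescope. One argument covers even and odd dimensions, and
also the GOE and real double Wishart matrices. In a separate section we give
an elementary proof of the asymptotic independence of the extreme eigenvalues,
on which Chiani's limits $0.6921$ and $0.9397$ rest.
\end{abstract}

\begin{IEEEkeywords}
Random matrix theory, Wishart matrices, Gaussian Orthogonal Ensemble, Jacobi
ensemble, extreme eigenvalues, Tracy-Widom distribution.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{S}{everal} questions in signal processing and physics require
control of both ends of a random spectrum. Restricted isometry constants in
compressed sensing \cite{CanTao} and the stability of random systems
\cite{DeaMaj} are two examples. The relevant quantity for a random matrix
$\mb M$ is
\[
\psi(a,b)=\Pr\{a\le\lambda_{\min}(\mb M),\ \lambda_{\max}(\mb M)\le b\}.
\]
The main theorem of Chiani \cite[Th.~1]{Chi} evaluates $\psi(a,b)$ for real
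white Wishart matrices of any size, through a skew-symmetric determinant and a
recursion for its entries.

The proof in \cite{Chi} takes the classical route \cite{Meh}. The eigenvalue
density is written as a Vandermonde determinant, de Bruijn's identity
\cite{DeB} turns its integral into a Pfaffian, and Cayley's theorem identifies
the square of the Pfaffian with a determinant. De Bruijn's identity is itself
proved by a Pfaffian expansion, with an additional argument in odd dimension.
It can also be reached through minor summation \cite{Oka} or shuffle algebras
\cite{LuqThi}. An equivalent determinantal identity, valid for both parities,
was obtained with lattice paths in \cite{CGM}, and with shuffle products and
representation theory in \cite{CDS}.

In Section~\ref{sec:real} we prove Chiani's theorem without these tools. We
average the sign of the characteristic polynomial and use $\sgn u=u/|u|=|u|/u$.
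The first expression shows that the derivative of this average is a polynomial
times the weight. The second shows that the average is orthogonal to
polynomials of low degree. These two facts triangularize a matrix whose
determinant is the one required. Besides the eigenvalue density, the proof
needs only Lagrange interpolation and the basic rules for determinants. It
also gives \cite[Ths.~2 and 3]{Chi}. The finite-dimensional complex formulas,
which \cite{Chi} recalls from earlier work, are not reconsidered.

The symmetrization we use is modeled on the proof of Heine's formula for
orthogonal polynomials \cite{Sze}. The closest earlier work we know is that of
Chang, He, Hu and Li \cite{CHHL}, which was motivated by the averaged
characteristic polynomials of \cite{ForKie}. Our two facts are a form of their
partial-skew-orthogonality relations. There the relations are deduced from
Pfaffian expansions and linked to multiple integrals by de Bruijn's identity,
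whereas here they are proved directly and replace that identity. The resulting
formula \eqref{eq:square} is a special case of the one in \cite{CGM,CDS}, so
our contribution is its proof.

Section~\ref{sec:edges}, which is independent of Section~\ref{sec:real},
treats the limit theorem \cite[Th.~6]{Chi}. That theorem requires the
asymptotic independence of $\lambda_{\min}$ and $\lambda_{\max}$, for which
\cite{Chi} gives only an informal reason. For complex matrices there are
proofs by Fredholm determinants and kernel asymptotics \cite{BDN,Bor,HHN}; the
real Wishart case is raised as a question in \cite{JiaLi}. Without claiming
priority for the statement, we deduce it in all four cases from the marginal
Tracy-Widom laws by one variational argument.

We write $P(s,x)=\Gamma(s)^{-1}\int_0^x t^{s-1}e^{-t}dt$,
$P(s;x,y)=P(s,y)-P(s,x)$, and
$\mathcal B(x,y;r,s)=\int_x^y t^{r-1}(1-t)^{s-1}dt$. The endpoints $a,b$ may
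be infinite, in which case function values there are limits. The symbol
$\|\cdot\|$ denotes the Euclidean norm.

\section{Real Wishart, Gaussian symmetric, and double Wishart matrices}
\label{sec:real}

\subsection{The joint densities}

In the three real ensembles, the $n$ ordered eigenvalues have density
$K\rho_n$ \cite{Mui,Meh}, where
\begin{equation}\label{eq:rho}
\rho_k(x_1,\dots,x_k)=\prod_{i=1}^k w(x_i)\prod_{1\le i<j\le k}|x_i-x_j|.
\end{equation}
For the Wishart matrix $\mb M=\mb X\mb X^T\sim\mathcal W_n(N,\mb I)$, where
$\mb X$ is $n\times N$ with independent standard Gaussian entries and
$N\ge n$,
\[
w(x)=x^\alpha e^{-x/2}\ \ (x>0),\qquad \alpha=\frac{N-n-1}{2},\qquad
K=\frac{\pi^{n^2/2}}{2^{nN/2}\,\Gamma_n(N/2)\,\Gamma_n(n/2)},
\]
with $\Gamma_n(s)=\pi^{n(n-1)/4}\prod_{i=1}^n\Gamma(s-(i-1)/2)$. For the
Gaussian Orthogonal Ensemble (GOE), $w(x)=e^{-x^2/2}$ on $\mathbb R$ and
$1/K=2^{n/2}\prod_{i=1}^n\Gamma(i/2)$. For the real multivariate beta (double
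Wishart) matrix with exponents $\mu,\nu$,
\[
w(x)=x^\mu(1-x)^\nu\ \ (0<x<1),\qquad
K=\pi^{n/2}\prod_{i=1}^n
\frac{\Gamma\big(\mu+\nu+\frac{i+n+2}{2}\big)}
{\Gamma\big(\frac i2\big)\Gamma\big(\mu+\frac{i+1}2\big)
\Gamma\big(\nu+\frac{i+1}2\big)}.
\]

\subsection{The function $\psi(a,b)$ in the Wishart case}

\begin{theorem}[{\cite[Th.~1]{Chi}}]\label{th:wishart}
Let $\mb M\sim\mathcal W_n(N,\mb I)$, $0\le a\le b\le\infty$, and
$\alpha_i=\alpha+i$. Then
\begin{equation}\label{eq:main}
\psi(a,b)=K'\sqrt{\det\mb A},\qquad
K'=K\,2^{\alpha n+n(n+1)/2}\prod_{i=1}^n\Gamma(\alpha_i).
\end{equation}
For even $n$, $\mb A$ is the skew-symmetric matrix of order $n$ with entries
\begin{equation}\label{eq:aij}
a_{i,j}=\big[P(\alpha_j,\tfrac a2)+P(\alpha_j,\tfrac b2)\big]
P(\alpha_i;\tfrac a2,\tfrac b2)
-\frac{2}{\Gamma(\alpha_i)}\int_{a/2}^{b/2}
x^{\alpha_i-1}e^{-x}P(\alpha_j,x)\,dx .
\end{equation}
For odd $n$, this matrix is bordered by
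$a_{i,n+1}=-a_{n+1,i}=P(\alpha_i;\frac a2,\frac b2)$ and $a_{n+1,n+1}=0$.

With $g(s,x)=x^se^{-x}$, the entries are generated in closed form by
$a_{i,i}=0$ and
\begin{equation}\label{eq:rec}
a_{i,j+1}=a_{i,j}
+\frac{2^{1-\alpha_i-\alpha_j}\,\Gamma(\alpha_i+\alpha_j)}
{\Gamma(\alpha_i)\Gamma(\alpha_j+1)}P(\alpha_i+\alpha_j;a,b)
-\frac{g(\alpha_j,\frac a2)+g(\alpha_j,\frac b2)}{\Gamma(\alpha_j+1)}
P(\alpha_i;\tfrac a2,\tfrac b2).
\end{equation}
\end{theorem}

\begin{proof}
The case $a=b$ is trivial, so let $a<b$. Steps 1--3 hold for any weight $w>0$
on $(a,b)$ with finite moments. Keeping $w$ fixed, put $Z_0=S_0=1$ and, for
$k\ge1$,
\[
Z_k=\frac1{k!}\int_{[a,b]^k}\rho_k\,d\mb x,\qquad
S_k(t)=\frac1{k!}\int_{[a,b]^k}\rho_k\prod_{i=1}^k\sgn(t-x_i)\,d\mb x .
\]
Then $0<Z_k<\infty$ and $\psi(a,b)=KZ_n$. We ignore the null sets on which
two variables coincide.

\emph{Step 1: two properties of $S_k$.} A step function is its initial value
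plus its jumps:
\[
\prod_{i=1}^k\sgn(t-x_i)
=(-1)^k+2\sum_{l=1}^k 1_{\{x_l<t\}}\prod_{i\ne l}\sgn(x_l-x_i).
\]
Multiply by $\rho_k/k!$ and integrate. The $k$ terms of the sum contribute
equally. Applying $|u|\sgn u=u$ in the term $l=k$, we get for $k\ge1$ and
$t\in[a,b]$
\begin{equation}\label{eq:first}
S_k(t)=(-1)^kZ_k+2\int_a^t p_{k-1}(y)\,w(y)\,dy ,
\end{equation}
where
\[
p_{k-1}(y)=\frac1{(k-1)!}\int_{[a,b]^{k-1}}\rho_{k-1}
\prod_{i<k}(y-x_i)\,d\mb x
\]
is a polynomial with leading term $Z_{k-1}y^{k-1}$.

Next let $0\le j\le k$. Writing $t=x_{k+1}$ and $\sgn u=|u|/u$, and then
averaging over which variable plays the role of $t$, we get
\begin{align}
\int_a^b S_k(t)\,t^jw(t)\,dt
&=\frac1{k!}\int_{[a,b]^{k+1}}\rho_{k+1}\,
\frac{x_{k+1}^j}{\prod_{i\le k}(x_{k+1}-x_i)}\,d\mb x\nonumber\\
&=\frac1{(k+1)!}\int_{[a,b]^{k+1}}\rho_{k+1}
\sum_{l=1}^{k+1}\frac{x_l^j}{\prod_{i\ne l}(x_l-x_i)}\,d\mb x
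=Z_{k+1}\,\delta_{j,k}.\label{eq:second}
\end{align}
Indeed, the sum is the coefficient of $t^k$ in the Lagrange interpolant of
$t^j$ at $x_1,\dots,x_{k+1}$, and this interpolant is $t^j$ itself. All terms
are integrable, since the first integrand has absolute value
$\rho_k\,|x_{k+1}|^jw(x_{k+1})$.

\emph{Step 2: triangularization.} Let $\mb G$ be the $n\times n$ matrix with
entries
\[
G_{i,j}=2\iint_{a<y<t<b}y^{i-1}t^{j-1}w(y)w(t)\,dy\,dt .
\]
When two consecutive functions $S_k/Z_k$ are added, the constants in
\eqref{eq:first} cancel. Thus, for $k\ge1$,
\[
\frac{S_k(t)}{Z_k}+\frac{S_{k-1}(t)}{Z_{k-1}}
=2\int_a^t\sum_{i=1}^kL_{k,i}\,y^{i-1}w(y)\,dy,
\qquad L_{k,k}=\frac{Z_{k-1}}{Z_k},
\]
which defines a lower triangular $n\times n$ matrix $\mb L$. Integrate both
sides against $t^{j-1}w(t)$. The right side gives $(\mb L\mb G)_{k,j}$. By
\eqref{eq:second}, the left side gives $0$ for $j<k$ and $Z_k/Z_{k-1}$ for
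$j=k$. So $\mb L\mb G$ is upper triangular. Both diagonal products telescope,
to $\det\mb L=1/Z_n$ and $\det(\mb L\mb G)=Z_n$, and therefore
\begin{equation}\label{eq:square}
\det\mb G=Z_n^2 .
\end{equation}

\emph{Step 3: the skew-symmetric form.} For constants $c_i>0$ set
\[
\phi_i(x)=c_ix^{i-1}w(x),\qquad m_i=\int_a^b\phi_i,\qquad
a_{i,j}=\int_a^b\!\!\int_a^b\sgn(t-y)\phi_i(y)\phi_j(t)\,dy\,dt ,
\]
and let $\mb A_0=(a_{i,j})_{i,j\le n}$ and $\mb m=(m_1,\dots,m_n)^T$. Since
$2\cdot1_{\{y<t\}}=\sgn(t-y)+1$, we have $c_ic_jG_{i,j}=a_{i,j}+m_im_j$. We
now use a known bordering device (cf.\ \cite[Lemma~2]{LeuOrl}). Row operations
and linearity in the last column give
\[
(c_1\cdots c_nZ_n)^2=\det(\mb A_0+\mb m\mb m^T)
=\det\begin{pmatrix}\mb A_0&\mb m\\-\mb m^T&1\end{pmatrix}
=\det\mb A_0+\det\begin{pmatrix}\mb A_0&\mb m\\-\mb m^T&0\end{pmatrix}.
\]
The last two matrices are skew-symmetric, so the one of odd order has
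determinant zero. Calling the other one $\mb A$, we obtain
\begin{equation}\label{eq:general}
\psi(a,b)=\frac{K}{c_1\cdots c_n}\sqrt{\det\mb A}.
\end{equation}
If $H_j$ is any primitive of $\phi_j$, integration in $t$ gives
\begin{equation}\label{eq:entry}
a_{i,j}=[H_j(a)+H_j(b)]\,m_i-2\int_a^b\phi_iH_j .
\end{equation}
If $h'=\phi_j-\phi_r$, we may take $H_r=H_j-h$. As in \cite{Chi}, this yields
the recursion
\begin{equation}\label{eq:step}
a_{i,r}=a_{i,j}+2\int_a^b\phi_ih-[h(a)+h(b)]\,m_i .
\end{equation}

\emph{Step 4: the Wishart weight.} Take
$1/c_i=2^{\alpha_i}\Gamma(\alpha_i)$ and $H_i(x)=P(\alpha_i,x/2)$. Then
\eqref{eq:general} and \eqref{eq:entry} are \eqref{eq:main} and
\eqref{eq:aij}. The function $h(x)=g(\alpha_j,x/2)/\Gamma(\alpha_j+1)$
satisfies
\[
h'=\phi_j-\phi_{j+1},\qquad
2\phi_i(x)h(x)=\frac{2^{1-\alpha_i-\alpha_j}}
{\Gamma(\alpha_i)\Gamma(\alpha_j+1)}\,x^{\alpha_i+\alpha_j-1}e^{-x},
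\]
so \eqref{eq:step} is \eqref{eq:rec}. Only positive integer and half-integer
orders of $P$ occur. They are obtained in closed form from
$P(\frac12,x)=\erf\sqrt x$, $P(1,x)=1-e^{-x}$ and
$P(s+1,x)=P(s,x)-g(s,x)/\Gamma(s+1)$.
\end{proof}

The proof also removes the parity test from \cite[Algorithm~1]{Chi}: for every
$n$, one can fill $\mb A_0$ by \eqref{eq:rec} and return
$K'\sqrt{\det(\mb A_0+\mb m\mb m^T)}$.

\subsection{The function $\psi(a,b)$ in the GOE case}

In the next two theorems $\mb A$ is the matrix of Step 3. Its entries are
given by \eqref{eq:entry} with $\phi_i=H_i'$, and for odd $n$ it is bordered
by $m_i=H_i(b)-H_i(a)$. Let
\[
F_j(y)=\frac1{\Gamma(j/2)}\int_0^yx^{j-1}e^{-x^2}dx
=\tfrac12(\sgn y)^jP(j/2,y^2).
\]

\begin{theorem}[{\cite[Th.~2]{Chi}}]
For the GOE, $\psi(a,b)=2^{n(n-1)/4}\sqrt{\det\mb A}$, with
$H_j(x)=F_j(x/\sqrt2)$. The entries are determined by skew-symmetry and
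\begin{align*}
a_{1,2}&=\frac{\sqrt2}{4}(\erf b-\erf a)
-\frac{e^{-a^2/2}+e^{-b^2/2}}{4}
\Big(\erf\frac b{\sqrt2}-\erf\frac a{\sqrt2}\Big),\\
a_{i,j+2}&=a_{i,j}
+\frac{2^{-(i+j)/2}\,\Gamma(\frac{i+j}2)}{\Gamma(\frac i2)\Gamma(\frac j2+1)}
[F_{i+j}(b)-F_{i+j}(a)]-[h_j(a)+h_j(b)]\,m_i ,
\end{align*}
where $h_j(x)=(x/\sqrt2)^je^{-x^2/2}/(2\Gamma(j/2+1))$.
\end{theorem}

\begin{proof}
Use \eqref{eq:general} with $1/c_i=2^{i/2}\Gamma(i/2)$. The primitive
$-e^{-x^2/2}/2$ of $\phi_2$, inserted in \eqref{eq:entry}, gives $a_{1,2}$.
Since $h_j'=\phi_j-\phi_{j+2}$, \eqref{eq:step} gives the recursion. Row $1$
is generated from $a_{1,1}=0$ and $a_{1,2}$. The upper part of row $i>1$ is
generated from $a_{i,i}=0$ and $a_{i,i-1}=-a_{i-1,i}$.
\end{proof}

\subsection{The function $\psi(a,b)$ in the double Wishart case}

\begin{theorem}[{\cite[Th.~3]{Chi}}]
Let $[a,b]\subset[0,1]$ and $c_i=\Gamma(\mu+\nu+i+1)/\Gamma(\mu+i)$. For the
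real multivariate beta matrix, \eqref{eq:general} holds with
$H_j(x)=c_j\mathcal B(0,x;\mu+j,\nu+1)$. The entries are generated by
$a_{i,i}=0$ and
\[
a_{i,j+1}=a_{i,j}
+\frac{2c_ic_{j+1}}{\mu+\nu+j+1}\,\mathcal B(a,b;2\mu+i+j,2\nu+2)
-[h_j(a)+h_j(b)]\,m_i ,
\]
where $h_j(x)=c_{j+1}x^{\mu+j}(1-x)^{\nu+1}/(\mu+\nu+j+1)$.
\end{theorem}

\begin{proof}
Steps 1--3 apply to this weight. From $(\mu+j)c_{j+1}=(\mu+\nu+j+1)c_j$ we
get $h_j'=\phi_j-\phi_{j+1}$, so the recursion is \eqref{eq:step}.
\end{proof}

\section{Probability that the limiting support contains the spectrum}
\label{sec:edges}

Let $\beta=1$ for real and $\beta=2$ for complex matrices. In the
\emph{Wishart case}, $\mb M=\mb X\mb X^\dagger$, where $\mb X$ is $n\times N$
with independent standard Gaussian entries and $N/n\to\gamma\in(1,\infty)$. In
the \emph{Gaussian case} (GOE or GUE), the eigenvalue density is proportional
to $\prod_ie^{-\beta x_i^2/2}\prod_{i<j}|x_i-x_j|^\beta$. We use two
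published results.

\begin{enumerate}
\item \emph{The Dumitriu-Edelman models} \cite{DumEde}. Let $\mb B(x,y)$ be
the $n\times n$ bidiagonal matrix with $(\mb Bv)_i=x_iv_i+y_iv_{i+1}$, where
$y_n=v_{n+1}=0$. Take independent entries, with
$y_i\sim\chi_{\beta(n-i)}/\sqrt\beta$ for $i<n$. If
$x_i\sim\chi_{\beta(N-i+1)}/\sqrt\beta$, the singular values of $\mb B$ are
distributed as the square roots of the Wishart eigenvalues. If
$x_i\sim\mathcal N(0,1/(2\beta))$, the eigenvalues of $(\mb B+\mb B^T)/2$ are
distributed as those of $\mb M/\sqrt2$ in the Gaussian case. In either case,
let $s_+$ and $s_-$ be the largest and smallest of these $n$ numbers.

\item \emph{The marginal Tracy-Widom laws} \cite{TW94,TW96,Joha,Joh,FelSod}.
For $\eps=\pm1$ put $E_\eps=\sqrt n+\eps\sqrt N$ and
$\kappa_\eps=\frac12(1+\eps\gamma^{-1/2})^{1/3}$ in the Wishart case, and
$E_\eps=\sqrt n$ and $\kappa_\eps=\frac12$ in the Gaussian case. In the
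present variables, these laws state that each of
\begin{equation}\label{eq:TW}
T_\eps=n^{1/6}(\eps s_\eps-E_\eps)/\kappa_\eps,\qquad \eps=\pm1,
\end{equation}
converges in law to the Tracy-Widom distribution of order $\beta$. Its
distribution function $F^{\rm TW}_\beta$ is continuous.
\end{enumerate}

\begin{theorem}[{\cite[Th.~6]{Chi}}]
As $n\to\infty$, the probability
$\psi\big((\sqrt N-\sqrt n)^2,(\sqrt N+\sqrt n)^2\big)$ in the Wishart case
and the probability $\psi(-\sqrt{2n},\sqrt{2n})$ in the Gaussian case tend to
$F^{\rm TW}_\beta(0)^2$. To four decimals, this is $0.6921$ for $\beta=1$ and
$0.9397$ for $\beta=2$.
\end{theorem}

\begin{proof}
The probability in question is $\Pr\{T_+\le0,\,T_-\le0\}$, so it suffices to
show that $(T_+,T_-)$ converges to an independent pair. We show that, up to
negligible errors, $T_+$ depends on the sum of the diagonal and off-diagonal
noises and $T_-$ on their difference. The variational treatment of these
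models follows \cite{RRV,LedRid}. Below, $n$ is large, $v$ is a real unit
vector, and $c>0$ and the implied constants depend only on $\beta$ and
$\gamma$.

Define $Q_\eps(v;x,y)=\eps\|\mb B(x,\eps y)v\|$ in the Wishart case and
$Q_\eps(v;x,y)=\eps\,v^T\mb B(x,\eps y)v$ in the Gaussian case. Conjugation by
$\mathrm{diag}((-1)^i)$ changes the sign of $y$, so
$\eps s_\eps=\max_vQ_\eps(v;x,y)$. In both cases $Q_\eps$ is $1$-Lipschitz in
the vector $\mb B(x,\eps y)v$.

Let $e_i=\sqrt{n-i}$ for $0\le i\le n$. Let $d_i=\sqrt{N-i+1}$ in the Wishart
case and $d_i=0$ in the Gaussian case. Write $x_i=d_i+\xi_i$ and
$y_i=e_i+\eta_i$.

\emph{Step 1: the problem without noise.} Put
\[
D(v)=\sum_{i=1}^ne_i(v_{i+1}-v_i)^2,\qquad
V(v)=\frac1{\sqrt n}\sum_{i=1}^n(i-1)v_i^2 .
\]
We claim that
\begin{equation}\label{eq:energy}
Q_\eps(v;d,e)\le E_\eps-c\,(D(v)+V(v)),\qquad
\max_vQ_\eps(v;d,e)\ge E_\eps-O(1).
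\end{equation}
For the second inequality, take $v$ constant on its first
$\lfloor\sqrt n\rfloor$ coordinates and zero elsewhere. On these coordinates
$d_i=d_1+O(1)$ and $e_i=\sqrt n+O(1)$, which gives $Q_\eps=E_\eps+O(1)$.

For the first inequality, note that
\begin{equation}\label{eq:aux}
\sum_ie_iv_iv_{i+1}\le\sum_ie_{i-1}v_i^2-\frac D2,\qquad
e_{i-1}\le\sqrt n-\frac{i-1}{2\sqrt n}.
\end{equation}
This settles the Gaussian case. In the Wishart case with $\eps=-1$, combine
\eqref{eq:aux} with $\|\mb Bv\|\ge v^T\mb Bv$ and
\[
d_i-e_{i-1}=\frac{N-n}{d_i+e_{i-1}}
\ge\frac{N-n}{E_+-(i-1)/(2\sqrt n)}\ge-E_-+c\,\frac{i-1}{\sqrt n}.
\]
For $\eps=1$, sum the identity
\[
(d_iv_i+e_iv_{i+1})^2=(d_i+e_i)(d_iv_i^2+e_iv_{i+1}^2)
-d_ie_i(v_{i+1}-v_i)^2
\]
to get $Q_+^2\le E_+(E_+-V/2)-\sqrt{N-n}\,D$. Then use
$Q_+-E_+\le(Q_+^2-E_+^2)/(2E_+)$.

\emph{Step 2: moving the noise to the diagonal.} Let $\ell=\log n$ and
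$n_0=\lfloor n/\ell\rfloor$. Set $\zeta_i^\eps=\xi_i+\eps\eta_i$ for
$i\le n_0$ and $\zeta^\eps_i=0$ otherwise, and define
\[
R_\eps=\max_vQ_\eps(v;d+\zeta^\eps,e).
\]
The variables $\chi_k-\sqrt k$ have uniformly sub-Gaussian tails, so with
probability tending to one all $|\xi_i|$ and $|\eta_i|$ are at most $\ell$. On
this event, both $Q_\eps(\cdot\,;x,y)$ and $Q_\eps(\cdot\,;d+\zeta^\eps,e)$
are within $2\ell$ of $Q_\eps(\cdot\,;d,e)$. By \eqref{eq:energy}, a maximizer
$v$ of either function has $D(v)+V(v)=O(\ell)$, and hence
\[
\sum_{i\le n_0}(v_{i+1}-v_i)^2+\sum_{i>n_0}v_i^2=O(\ell^2/\sqrt n).
\]
The vector $\mb B(x,\eps y)v-\mb B(d+\zeta^\eps,\eps e)v$ has entries
$\eps\eta_i(v_{i+1}-v_i)$ for $i\le n_0$ and $\xi_iv_i+\eps\eta_iv_{i+1}$ for
$i>n_0$. Its norm is therefore $O(\ell^2n^{-1/4})$ at both maximizers, and
\begin{equation}\label{eq:close}
|\eps s_\eps-R_\eps|=O(\ell^2n^{-1/4})=o(n^{-1/6}).
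\end{equation}

\emph{Step 3: independence.} Let $r=\sqrt{k-1}\ge1$. The density of
$\chi_k-r$ is proportional to
\[
u(t)=1_{\{t>-r\}}\exp\big(r^2\log(1+t/r)-rt-t^2/2\big).
\]
We have $u(t)\le e^{-t^2/2}$ everywhere, and $\log u(t)=-t^2+O(|t|^3/r)$ for
$|t|\le r/2$. Consequently, for all real $t$,
\[
\big|\sqrt{u(t)}-e^{-t^2/2}\big|=O\big(r^{-1}(1+|t|^3)e^{-t^2/4}\big).
\]
Normalize both functions in $L^2$ and shift by $\sqrt k-r=O(1/r)$. This shows
that the Hellinger distance (the $L^2$ distance between the square roots of
the densities) between $\chi_k-\sqrt k$ and $\mathcal N(0,1/2)$ is
$O(k^{-1/2})$.

The Hellinger distance bounds total variation, and its square is subadditive
over products. All the chi variables with index $i\le n_0$ have $k\ge n/2$.
So the law of $(\xi_i,\eta_i)_{i\le n_0}$ is within $O(\sqrt{n_0/n})=o(1)$, in
total variation, of that of $2n_0$ independent $\mathcal N(0,1/(2\beta))$
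variables. For such variables the sums are independent of the differences.
Hence the law of $(\zeta^+,\zeta^-)$, and with it the law of $(R_+,R_-)$, is
within $o(1)$ of a product measure. By \eqref{eq:close} and the marginal
convergence of \eqref{eq:TW}, $(T_+,T_-)$ converges to a pair of independent
Tracy-Widom variables.
\end{proof}

\section{Conclusions}

The exact formula for $\psi(a,b)$ in the three real ensembles comes from two
properties of the average sign of the characteristic polynomial,
\eqref{eq:first} and \eqref{eq:second}, and one triangular factorization. The
argument uses the product form \eqref{eq:rho} directly, which is why no general
identity for integrals of determinants is needed. For large matrices, the
probability that the limiting support contains the spectrum tends to a square
because the two edges are driven by the sum and the difference of two
independent, nearly Gaussian noises of equal variance.

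\end{document}
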